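\documentclass[a4paper,12pt]{article}
\usepackage[left=2.8cm,top=2.2cm,bottom=3.2cm,right=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{\alph*)},nosep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ot}{\otimes}
\newcommand{\tp}[1]{^{\otimes #1}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Nl}{\mathbb{N}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spn}{span}

\title{\bfseries The complete classification of unitary R-matrices with two eigenvalues}
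\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that a unitary R-matrix whose eigenvalues are $-1$ and $e^{\pm i\pi/3}$, with equal multiplicities, exists in dimension $d$ if and only if $d$ is divisible by four. This settles the last open case in the classification of unitary R-matrices with two eigenvalues up to equivalence of their braid group representations. For non-opposite eigenvalues, the classification stays the same if these representations are only assumed to be unitarizable.
\end{abstract}

\section{Introduction}

Let $V$ be a Hilbert space of finite dimension $d$. An \emph{R-matrix of dimension $d$} is an invertible operator $R$ on $V\ot V$ that solves the Yang-Baxter equation
\begin{equation}\label{eq:YBE}
(R\ot1)(1\ot R)(R\ot1)=(1\ot R)(R\ot1)(1\ot R).
\end{equation}
Write $R_k$ for $R$ acting on the tensor factors $k$ and $k+1$, and $b_1,\dots,b_{n-1}$ for the Artin generators of the braid group $B_n$. Then $b_k\mapsto R_k$ defines a representation $\rho_R^{(n)}$ of $B_n$ on $V\tp{n}$. Unitary R-matrices are of particular interest in quantum computing, where they implement braid statistics by a single gate acting on neighbouring sites \cite{RW12}. As in \cite{LPW19,CL21,Lec26}, we compare R-matrices by means of their representations.

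\begin{definition}
Two R-matrices $R,S$ are \emph{equivalent} if $\rho_R^{(n)}\cong\rho_S^{(n)}$ for all $n\in\Nl$.
\end{definition}

For unitary R-matrices, the intertwiners can be chosen unitary.

This article is concerned with R-matrices that have exactly two eigenvalues. After multiplication by a phase, such a unitary R-matrix has the form
\[
R=-P+q(1-P),\qquad |q|=1,\quad q\neq-1,
\]
with a projection $P\neq0,1$. The involutive case $q=1$ was classified by Lechner, Pennig and Wood \cite{LPW19}. For $q\neq1$, Lechner \cite{Lec26} showed that $q$, $d$ and $\eta:=d^{-2}\Tr P$ determine the equivalence class, which is denoted $[q,\eta,d]$. His main theorem \cite[Thm.~3.4]{Lec26} says that a non-empty class must be one of
\begin{equation}\label{eq:Lechner}
[\pm i,\tfrac12,2k],\quad [e^{\pm i\pi/3},\tfrac13,3k],\quad [e^{\pm i\pi/3},\tfrac23,3k],\quad [e^{\pm i\pi/3},\tfrac12,2k],\qquad k\in\Nl.
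\end{equation}
He realized the first three types by the Gaussian R-matrices $G_2$ and $G_3$, which go back to Goldschmidt and Jones \cite{GJ89}. For the last type, the \emph{exceptional family}, he showed that the class is empty in dimension two and left the other dimensions open. A closely related question was considered earlier by Galindo, Hong and Rowell \cite{GHR13}.

Galindo and Rowell \cite{GR26} subsequently found an R-matrix $Q\in[e^{i\pi/3},\frac12,4]$, based on the quaternionic braid representation of Goldschmidt and Jones described in \cite{Row11}. Existence in some dimension also follows from Galindo's general localization theorem \cite{Gal26}. Tensoring $Q$ with identities covers all multiples of four. The dimensions $d=6,10,14,\dots$ are not decided by these results.

\bigskip

We show that none of these dimensions occurs:
\[
[e^{\pm i\pi/3},\tfrac12,d]\neq\emptyset\quad\Longleftrightarrow\quad 4\mid d.
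\]
This completes the classification (Theorem~\ref{thm:main}). Up to equivalence, phases, inverses and tensor products with identities, $G_2$, $G_3$ and $Q$ are the only unitary R-matrices with two non-opposite eigenvalues. We also prove that no further classes appear if one merely requires each $\rho_R^{(n)}$ to preserve some scalar product on $V\tp{n}$, not necessarily of product form (Theorem~\ref{thm:unitarizable}). In particular, the $(3,6)$ Jones-Wenzl representations have a localization in the sense of Rowell and Wang \cite{RW12}, unitary or not, exactly in the dimensions divisible by four.

The obstruction cannot be read off from the multiplicities in $\rho_R^{(n)}$, since the values prescribed for them are integers whenever $d$ is even. We therefore enlarge the algebra generated by $\rho_R^{(n)}$, by adjoining the first tensor legs of $R$ in the $n$-th tensor factor. The enlarged algebras form a tower whose Bratteli diagram consists of extended Dynkin diagrams. Their modules obey an integrality condition which, for $d\equiv2\bmod4$, forces two consecutive cycles of length $2\bmod4$ to appear. These are incompatible with a commuting square defined by $R$. The use of Perron-Frobenius theory for multiplicities of R-matrices goes back to \cite{RW12}, and quasi-bases, commuting squares and graphs of norm two are standard tools of subfactor theory \cite{GHJ89,Wat90}.

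Section~\ref{section:framework} collects the facts about Hecke algebras that we need. The divisibility by four is proven in Section~\ref{section:exceptional}, and the classification theorems are derived in Section~\ref{section:classification}.

\bigskip

For completeness, we close the introduction with a version of the four-dimensional solution and its verification. Here $X,Y,Z$ denote the Pauli matrices.

\begin{proposition}[\cite{GR26,Row11}]\label{prop:Q}
Let $V=\Cl^2\ot\Cl^2$, $q=e^{i\pi/3}$, and
\[
u:=i\,(Z\ot1)\ot(1\ot Z),\qquad v:=i\,(X\ot X)\ot(X\ot1),\qquad w:=uv.
\]
Then $Q:=-\frac1{2q}(1+u+v+w)$ lies in $[q,\frac12,4]$.
\end{proposition}
\begin{proof}
The matrices $u,v,w$ are traceless and skew-adjoint, and they satisfy the quaternion relations. So $K:=u+v+w$ has the eigenvalues $\pm i\sqrt3$ with equal multiplicities, and $Q$ is unitary with eigenvalues $-1$ and $q$ of equal multiplicities. On $V\tp{3}$, the pairs $(u_1,u_2)$, $(v_1,v_2)$, $(w_1,w_2)$ commute, whereas the six mixed pairs anticommute. Hence
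\[
K_1u_2K_1=K_1(2u_1-K_1)u_2=(1+2v_1-2w_1)u_2,
\]
and summing over cyclic permutations of $u,v,w$ gives
\[
K_1K_2K_1-K_2=2\big((v_1-w_1)u_2+(w_1-u_1)v_2+(u_1-v_1)w_2\big).
\]
The right hand side is invariant under exchanging the indices $1$ and $2$. Therefore $K_1K_2K_1+K_1=K_2K_1K_2+K_2$, which is \eqref{eq:YBE} for $1+K$ because $K^2=-3$.
\end{proof}

\section{Hecke algebras, Markov traces, and quasi-bases}\label{section:framework}

We use an algebraic version of the setting of \cite{CL21,Lec26}. Let $M_d=\End V$ and $\CF_n:=M_d\tp{n}$, embedded in $\CF_{n+1}$ by $x\mapsto x\ot1$. On $\CF:=\bigcup_n\CF_n$ we have the normalized trace $\tau$, the shift $\varphi(x)=1\ot x$, and the normalized partial trace $\phi$ over the first tensor factor. They satisfy
\begin{equation}\label{eq:phi}
\phi(\varphi(x)y\varphi(z))=x\phi(y)z,\qquad \tau\circ\phi=\tau=\tau\circ\varphi.
\end{equation}
The representations $\rho_R^{(n)}$ combine to a homomorphism $\rho_R:\Cl B_\infty\to\CF$. It intertwines $\varphi$ with the shift $s:b_k\mapsto b_{k+1}$ of $B_\infty$. The \emph{character} $\tau_R:=\tau\circ\rho_R$ is a trace which \emph{factorizes}:
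\begin{equation}\label{eq:factorize}
\tau_R(x\,s^n(y))=\tau_R(x)\tau_R(y),\qquad x\in\Cl B_n,\ y\in\Cl B_\infty.
\end{equation}

For $|q|=1$, $q\neq\pm1$, the Hecke algebra $H_n(q)$ is the quotient of the ${}^*$-algebra $\Cl B_n$ by the relation $(b_1+1)(b_1-q)=0$. It is generated by the projections $e_k=(q-b_k)/(1+q)$. A normalized trace $\mu$ on $H_\infty(q)$ is a \emph{Markov trace} if $\mu(xb_n)=\mu(x)\mu(b_1)$ for all $n$ and $x\in H_n(q)$. Conjugation by the half twist of $B_{n+1}$ maps $b_k$ to $b_{n+1-k}$, so it is equivalent to require $\mu(b_1s(x))=\mu(b_1)\mu(x)$ for all $x$. For each $\eta\in\Cl$ there is exactly one Markov trace with $\mu(e_1)=\eta$ \cite{Jon87}. The character of any element of $[q,\eta,d]$ is this Markov trace \cite[Lemma~3.1]{Lec26}.

We need the following results of Wenzl. Part a) is also recalled in \cite[Thm.~3.3]{Lec26}, and the algebras in part b) are discussed in \cite{Row11}.

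\begin{theorem}[\cite{Wen88}]\label{thm:Wenzl}
\leavevmode
\begin{enumerate}
\item If $H_\infty(q)$ has a positive Markov trace with $0<\eta<1$, then $q=e^{\pm2\pi i/\ell}$ with an integer $\ell\geq4$, and
\[
\eta=\frac{\sin\frac{\pi(k-1)}{\ell}}{2\cos\frac\pi\ell\,\sin\frac{\pi k}{\ell}}\qquad\text{for some }k\in\{2,\dots,\ell-2\}.
\]
\item Let $q=e^{i\pi/3}$, let $\mu$ be the positive Markov trace with $\eta=\frac12$, and let $A_n$ be the image of $H_n(q)$ in the GNS representation of $\mu$. The simple summands of the $C^*$-algebra $A_n$ correspond to the Young diagrams $\la$ with $n$ boxes, at most three rows, and $\la_1-\la_3\leq3$. The Bratteli diagram of $A_n\subset A_{n+1}$ is given by adding a box. A minimal projection in the summand $\la$ has trace $2^{-n}\delta_\la$, where
\[
\delta_\la=\prod_{1\leq i<j\leq3}\frac{\sin\frac\pi6(\la_i-\la_j+j-i)}{\sin\frac\pi6(j-i)}.
\]
\end{enumerate}
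\end{theorem}

For the remainder of this section and in Section~\ref{section:exceptional}, the symbols $q,\mu,A_n$ have the meaning of part b), and
\[
A:=\bigcup_nA_n,\qquad \kappa:=\mu(b_1)=\tfrac12(q-1)=\tfrac12e^{2\pi i/3}.
\]
The trace $\mu$ is faithful on $A$, and $s$ induces a $\mu$-preserving ${}^*$-endomorphism of $A$. Since $\mu=\tau_Q$, it factorizes.

Label a diagram $\la$ by the two digits $\la_1-\la_2$ and $\la_2-\la_3$. Then $\delta_{00}=\delta_{30}=\delta_{03}=1$ and $\delta_{11}=3$, the other six labels have $\delta_\la=2$, and the edges of the Bratteli diagram are
\[
\begin{array}{lllll}
n\equiv0:\quad&00\to10,&30\to21,&03\to02,&11\to10,21,02,\\
n\equiv1:&10\to20,01,\ &21\to20,12,\ &02\to01,12,\ \\
n\equiv2:&20\to30,11,&01\to00,11,&12\to03,11,
\end{array}
\]
with congruences modulo three. For $n\geq4$, all labels of the relevant residue class occur at level $n$, and one reads off
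\begin{equation}\label{eq:delta}
\sum_{\la\to\nu}\delta_\la=2\delta_\nu\qquad\text{for each label $\nu$ at level }n+1.
\end{equation}

An idempotent in an algebra is called \emph{full} if the two-sided ideal it generates is the whole algebra.

\begin{lemma}\label{lemma:p}
Let $k\geq1$, $j\geq4$, and let $p$ be a minimal projection in the summand $00$ of $A_{3k}$. Then $p$ is full in $A_{3k+j}$, and $pA_{3k+j}p=p\,s^{3k}(A_j)$.
\end{lemma}
\begin{proof}
The levels $j$ and $3k+j$ have the same labels. The rank of $p$ in the summand $\nu$ of $A_{3k+j}$ is the number of paths of length $j$ from $00$ to $\nu$, which is the size of the matrix summand $\nu$ of $A_j$. Thus $p$ is full and $\dim pA_{3k+j}p=\dim A_j$. As $p$ commutes with $s^{3k}(A)$, the map $x\mapsto p\,s^{3k}(x)$ is a ${}^*$-homomorphism from $A_j$ to $pA_{3k+j}p$. It is injective because $\mu(p\,s^{3k}(x^*x))=\mu(p)\mu(x^*x)$, and hence it is surjective.
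\end{proof}

We next recall some facts about a unital inclusion $B\subset C$ of finite-dimensional semisimple complex algebras \cite[Sect.~1.2 and 2.4]{Wat90}. Let $\Lambda_{\beta\alpha}$ be the multiplicity of the simple $B$-module $\alpha$ in the simple $C$-module $\beta$. Fix a trace on $C$ that takes positive values $t_\alpha$ and $t_\beta$ on the minimal idempotents of $B$ and $C$. There is a unique trace-preserving $B$-bimodule projection $E:C\to B$, the \emph{conditional expectation}. A \emph{quasi-basis} is a finite family of pairs $(a_i,a_i')$ in $C$ such that
\[
x=\sum_ia_iE(a_i'x)\qquad\text{for all }x\in C.
\]
Since the trace form is non-degenerate, this is equivalent to $x=\sum_iE(xa_i)a_i'$ for all $x\in C$. Quasi-bases exist, and for $C^*$-inclusions one can take $a_i'=a_i^*$. The \emph{index} $\sum_ia_ia_i'$ does not depend on the quasi-basis. It is central in $C$, and on the summand $\beta$ it equals the scalar
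\begin{equation}\label{eq:index}
t_\beta^{-1}\sum_\alpha\Lambda_{\beta\alpha}t_\alpha.
\end{equation}

We apply this to $s(A_n)\subset A_{n+1}$. By the usual double coset decomposition of the Hecke algebra \cite{Jon87},
\begin{equation}\label{eq:cosets}
A_{n+1}=s(A_n)+\spn\,s(A_n)\,b_1\,s(A_n).
\end{equation}
The Markov property says that the $\mu$-preserving conditional expectation $A_{n+1}\to s(A_n)$ maps $b_1$ to $\kappa1$. These expectations are therefore restrictions of a single map $E:A\to s(A)$. The next lemma is a standard consequence of finite depth.

\begin{lemma}\label{lemma:basis}
There are finitely many $a_i\in A_5$ such that $\sum_ia_ia_i^*=4\cdot1$ and $x=\sum_ia_iE(a_i^*x)$ for all $x\in A$.
\end{lemma}
\begin{proof}
Conjugation by $b_1\cdots b_n$ maps the inclusion $A_n\subset A_{n+1}$ to $s(A_n)\subset A_{n+1}$. By \eqref{eq:delta} and \eqref{eq:index}, its index is $4\cdot1$ for every $n\geq4$. Choose a quasi-basis $(a_i,a_i^*)$ for $n=4$.

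For arbitrary $n\geq4$, consider $\Pi(x):=\sum_ia_iE(a_i^*x)$ on $A_{n+1}$, with the scalar product $\mu(x^*y)$. The map $\Pi$ is selfadjoint and right $s(A_n)$-linear, and it fixes each $a_i$. So it is an orthogonal projection. If $(c_j,c_j^*)$ is a quasi-basis for $s(A_n)\subset A_{n+1}$, then
\[
\sum_j\|\Pi c_j\|_2^2=\sum_{i,j}\mu\big(a_iE(a_i^*c_j)c_j^*\big)=\sum_i\mu(a_ia_i^*)=4=\sum_j\|c_j\|_2^2.
\]
Thus $\Pi$ fixes every $c_j$. As the $c_j$ generate $A_{n+1}$ as a right $s(A_n)$-module, $\Pi$ is the identity.
\end{proof}

\section{The exceptional family}\label{section:exceptional}

Throughout this section, $R$ is an R-matrix of dimension $d$ with the following two properties.
\begin{enumerate}[label=(E\arabic*)]
\item $\rho_R$ induces an injective homomorphism $A\to\CF$, and $\tau_R=\mu$.
\item $\phi(R)=\kappa1$.
\end{enumerate}
Every $R\in[e^{i\pi/3},\frac12,d]$ has these properties. Indeed, $\tau_R=\mu$ as recalled above, $\tau$ is faithful, and a unitary R-matrix whose character is a Markov trace has scalar partial trace \cite[Prop.~2.3]{Lec26}. With a view to Theorem~\ref{thm:unitarizable}, we do not assume here that $R$ is unitary. The symbol ${}^*$ will only refer to the involution of $A$.

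We identify $A_n$ with its image in $\CF_n$, so that $b_k=R_k$, $s=\varphi|_A$ and $\mu=\tau|_A$. By (E2), \eqref{eq:phi} and \eqref{eq:cosets}, the map $\varphi\circ\phi$ extends $E$ to $\CF$. We denote it by $E$ as well.

Let $L\subset M_d$ be the smallest subspace such that $R\in L\ot M_d$. For $n\in\Nl$, we define
\[
C_n:=\text{the subalgebra of $\CF_n$ generated by $A_n$ and $\varphi^{n-1}(L)$}.
\]

\begin{lemma}\label{lemma:C}
\leavevmode
\begin{enumerate}
\item $\varphi(C_n)\subset C_{n+1}\subset C_n\ot M_d$ for all $n\in\Nl$.
\item For $n\geq5$ we have $C_{n+1}=\spn A_{n+1}\varphi(C_n)$ and $\phi(C_{n+1})=C_n$. Moreover, $x=\sum_ia_iE(a_i^*x)$ for all $x\in C_{n+1}$.
\item For $n\geq5$ and $x\in C_{n+1}$,
\begin{equation}\label{eq:square}
\phi\big(R_1\varphi(x)R_1^{-1}\big)=E(x).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
a) Both inclusions are checked on generators, using $R_n\in\varphi^{n-1}(L)\ot M_d$ for the second one.

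b) By Lemma~\ref{lemma:basis}, the subspace $U:=\sum_ia_i\varphi(C_n)$ of $C_{n+1}$ equals $\spn A_{n+1}\varphi(C_n)$. It contains $1$ and is invariant under left multiplication by $A_{n+1}$. The space $\varphi^n(L)$ lies in $\varphi(C_n)$ and acts in the tensor factor $n+1\geq6$, so it commutes with $a_i\in\CF_5$. Thus $U$ is also invariant under left multiplication by $\varphi^n(L)$, and $U=C_{n+1}$. The other two claims hold for $A_{n+1}$ and extend to $U$ by \eqref{eq:phi}.

c) By b) and \eqref{eq:cosets}, $C_{n+1}$ is generated as a $\varphi(C_n)$-bimodule by $1$ and $R_1$. Both sides of \eqref{eq:square} are $\varphi(C_n)$-bimodule maps in $x$, because $R_1$ commutes with $\varphi^2(\CF)$. They agree for $x=1$. For $x=R_1$, the Yang-Baxter equation gives
\[
\phi(R_1R_2R_1^{-1})=\phi(R_2^{-1}R_1R_2)=R_1^{-1}\phi(R_1)R_1=\kappa1=E(R_1).\qedhere
\]
\end{proof}

Part a) implies $C_{n+j}\subset C_n\ot\CF_j$. For any $C_n$-module $W$, we may therefore regard $W\ot V\tp{j}$ as a $C_{n+j}$-module. The next lemma says that after seven steps, the composition factors of this module depend only on the dimension of $W$. A similar absorption property, that of the regular object of a fusion category, underlies the construction of R-matrices in \cite{Gal26}. We write $[M]$ for the class of a module $M$ in the Grothendieck group, tensored with $\mathbb Q$.

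\begin{lemma}\label{lemma:absorb}
For every $n\in\Nl$ and every finite-dimensional $C_n$-module $W$,
\begin{equation}\label{eq:absorb}
[W\ot V\tp{7}]=\frac{\dim W}{d^n}\,[V\tp{(n+7)}]
\end{equation}
as classes of $C_{n+7}$-modules. In particular, $\Tr_W(x)=\mu(x)\dim W$ for $x\in A_n$.
\end{lemma}
\begin{proof}
Write $n+7=3k+j$ with $j\in\{5,6,7\}$, so that $3k\geq n$. Then $W':=W\ot V\tp{(3k-n)}$ is a $C_{3k}$-module, and $W\ot V\tp{7}=W'\ot V\tp{j}$. Iterating Lemma~\ref{lemma:C}~b) gives
\[
C_{3k+j}=\spn A_{3k+j}\,\varphi^{3k}(C_j).
\]
Take $p\in A_{3k}$ as in Lemma~\ref{lemma:p}. It is full in $C_{3k+j}$ and commutes with $\varphi^{3k}(C_j)$, so
\[
pC_{3k+j}p=\spn\,(pA_{3k+j}p)\,\varphi^{3k}(C_j)=p\ot C_j.
\]
By Morita equivalence, a $C_{3k+j}$-module $M$ is determined up to isomorphism by the $C_j$-module $pM$. In our situation,
\[
p(W'\ot V\tp{j})=pW'\ot V\tp{j},\qquad pV\tp{(3k+j)}=pV\tp{3k}\ot V\tp{j},
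\]
with $C_j$ acting on $V\tp{j}$ only. Both are direct sums of copies of $V\tp{j}$. Hence the sum of $\dim pV\tp{3k}>0$ copies of $W\ot V\tp{7}$ is isomorphic to the sum of $\dim pW'$ copies of $V\tp{(n+7)}$. Comparing dimensions yields \eqref{eq:absorb}. Finally, $x\in A_n\subset C_{n+7}$ acts on $W\ot V\tp{7}$ as $x\ot1$, and taking traces in \eqref{eq:absorb} gives the last claim.
\end{proof}

We now pass to semisimple quotients. Since $V\tp{n}$ is a faithful $C_n$-module, the Jacobson radical of $C_n$ is
\[
J_n=\{x\in C_n:\tau(xy)=0\text{ for all }y\in C_n\}.
\]
For $n\geq5$, the identity $\tau(\varphi(x)y)=\tau(x\phi(y))$ and Lemma~\ref{lemma:C}~b) show that $\varphi(J_n)\subset J_{n+1}$ and $\phi(J_{n+1})\subset J_n$. So $\tau$, $\varphi$, $\phi$ and $E$ descend to the algebras
\[
D_n:=C_n/J_n,\qquad n\geq5,
\]
and we keep the same names for the images of elements of $C_n$. The map $\varphi:D_n\to D_{n+1}$ is injective because $\phi\circ\varphi$ is the identity. The conditional expectation onto its image is $E$, with quasi-basis $(a_i,a_i^*)$, and \eqref{eq:square} holds for $x\in D_{n+1}$.

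Let $W_\alpha$, $\alpha\in I_n$, be the simple $D_n$-modules. Let $w_\alpha:=\dim W_\alpha$, and let $m_\alpha$ be the multiplicity of $W_\alpha$ as a composition factor of $V\tp{n}$. These are positive integers, which we collect in vectors $w^{(n)}$ and $m^{(n)}$. A minimal idempotent in the summand $\alpha$ has trace $m_\alpha d^{-n}$. By \eqref{eq:absorb}, the multiplicity of $W_\beta$ in $W_\alpha\ot V\tp{7}$ is
\begin{equation}\label{eq:integrality}
d^{-n}w_\alpha m_\beta\in\Nl,\qquad \alpha\in I_n,\ \beta\in I_{n+7}.
\end{equation}
Let $\Lambda_n$ be the inclusion matrix of $\varphi(D_n)\subset D_{n+1}$, with rows indexed by $I_{n+1}$. Let $\Gamma_n$ be the corresponding bipartite multigraph on $I_n\sqcup I_{n+1}$. It has no isolated vertices.

\begin{lemma}\label{lemma:PF}
\leavevmode
\begin{enumerate}
\item For $n\geq5$,
\begin{align*}
\Lambda_nw^{(n)}&=w^{(n+1)},&\Lambda_n^{T}w^{(n+1)}&=4\,w^{(n)},\\
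\Lambda_nm^{(n)}&=\tfrac4d\,m^{(n+1)},&\Lambda_n^{T}m^{(n+1)}&=d\,m^{(n)}.
\end{align*}
\item There is $n_0\geq5$ such that for $n\geq n_0$, the connected components of $\Gamma_n$ and those of $\Gamma_{n+1}$ induce the same partition of $I_{n+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) The formula for $\Lambda_nw^{(n)}$ holds because $\varphi$ is unital, and the one for $\Lambda_n^Tm^{(n+1)}$ holds because $\tau\circ\varphi=\tau$. The formula for $\Lambda_nm^{(n)}$ is \eqref{eq:index}, as the index is $\sum_ia_ia_i^*=4\cdot1$.

By Frobenius reciprocity, the $\alpha$-component of $\Lambda_n^Tw^{(n+1)}$ is the dimension of the induced module $D_{n+1}\ot_{D_n}W_\alpha$. The map $x\mapsto(\phi(a_i^*x))_i$ identifies the right $D_n$-module $D_{n+1}$ with the range of the idempotent matrix $(\phi(a_i^*a_j))_{i,j}$ over $D_n$. So the induced module is the range of this matrix on $\bigoplus_iW_\alpha$. The matrix entries lie in $A_4\subset A_n$, and Lemma~\ref{lemma:absorb} gives the dimension
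\[
\sum_i\Tr_{W_\alpha}\big(\phi(a_i^*a_i)\big)=w_\alpha\sum_i\mu(a_i^*a_i)=4w_\alpha.
\]

b) Unions of components of $\Gamma_n$ correspond to the central idempotents of $D_{n+1}$ that lie in $\varphi(D_n)$. Consider a component of $\Gamma_{n+1}$ and its idempotent $\varphi(z)$, where $z$ is central in $D_{n+1}$. Since $\varphi(z)$ is central in $D_{n+2}$, it commutes with $R_1$, and \eqref{eq:square} gives $z=E(z)\in\varphi(D_n)$. Thus the partition of $I_{n+1}$ defined by $\Gamma_n$ refines the one defined by $\Gamma_{n+1}$. The number of components is then non-increasing in $n$, so it is eventually constant. From that point on the two partitions coincide.
\end{proof}

From level $n_0$ on, the Bratteli diagram therefore splits into finitely many \emph{branches}. A branch $S$ consists of subsets $S_n\subset I_n$, $n\geq n_0$, such that $S_n\sqcup S_{n+1}$ is a connected component of $\Gamma_n$. Write $w_S^{(n)}$ and $m_S^{(n)}$ for the restrictions of our vectors to $S_n$.

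By Lemma~\ref{lemma:PF}~a), both restrictions are positive eigenvectors of the irreducible block of $\Lambda_n^T\Lambda_n$ on $S_n$, with eigenvalue $4$. By the Perron-Frobenius theorem, they are multiples of one and the same vector $f_S^{(n)}$ whose entries are positive integers with greatest common divisor $1$. We set
\[
N_n(S):=\|f_S^{(n)}\|^2\in\Nl.
\]
The following lemma contains the source of the additional factor two.

\begin{lemma}\label{lemma:even}
For every branch $S$ and every $n\geq n_0$, at least one of the numbers $N_n(S)$, $N_{n+1}(S)$, $N_{n+2}(S)$ is even.
\end{lemma}
\begin{proof}
Suppose that all three are odd. We first determine the graphs on $S_n\sqcup S_{n+1}$ and $S_{n+1}\sqcup S_{n+2}$. Both are connected bipartite multigraphs of norm $2$. Hence each is an extended Dynkin diagram \cite[Sect.~1.4]{GHJ89}: either a cycle of length $2k$, which for $k=1$ means a double edge, or of type $D^{(1)}$ or $E^{(1)}$. On each of its two levels, the vector $f_S$ is proportional to the usual marks of the diagram, and it equals them on a level containing a mark $1$.

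For type $D^{(1)}$, such a level carries two or four marks $1$, and its other marks are $2$. For $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$, its marks are
\[
(1,1,1,3),\qquad(1,1,2,3,3),\qquad(1,3,3,4,5).
\]
In all these cases the sum of the squares is even. So both graphs are cycles, and $f_S=(1,\dots,1)$ on all three levels. The cycles have the same length $2k$, where $k=|S_{n+1}|=N_{n+1}(S)$ is odd.

Let $z\in D_{n+2}$ be the central idempotent belonging to $S_{n+2}$. It lies in $\varphi^2(D_n)$, and the two cycles form the Bratteli diagram of
\[
\CM_0:=z\varphi^2(D_n)\ \subset\ \CM_1:=z\varphi(D_{n+1})\ \subset\ \CM_2:=zD_{n+2}.
\]
The $\tau$-preserving conditional expectations onto $\CM_1$ and $\CM_0$ are $E_1=\varphi\circ\phi$ and $E_0=\varphi^2\circ\phi^2$. Applying $\varphi$ to \eqref{eq:square} gives
\[
E_1(R_1xR_1^{-1})=E_0(x),\qquad x\in\CM_1.
\]
With $e_1$ the spectral idempotent of $R_1$ for the eigenvalue $-1$, we have
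\[
R_1=\kappa\big(1-i\sqrt3\,(1-2e_1)\big),\qquad R_1^{-1}=\tfrac1{4\kappa}\big(1+i\sqrt3\,(1-2e_1)\big).
\]
The element $T:=z(1-2e_1)$ lies in $\CM_0'\cap\CM_2$. It satisfies $T^2=z$, and $E_1(T)=0$ by (E2). Inserting these formulas, we obtain
\begin{equation}\label{eq:T}
3E_1(TxT)=4E_0(x)-x,\qquad x\in\CM_1.
\end{equation}
We show that \eqref{eq:T} is impossible for odd $k$.

\emph{The case $k=1$.} Here $\CM_0$ is a full matrix algebra, $\CM_1=\CM_0\ot M_2$ and $\CM_2=\CM_0\ot M_2\ot M_2$. The expectations are normalized partial traces. As $E_1(T)=0$, we may write
\[
T=1\ot(T_1\ot X+T_2\ot Y+T_3\ot Z),\qquad T_j\in M_2.
\]
The coefficients of $X,Y,Z$ in $T^2$ are $i[T_2,T_3]$, $i[T_3,T_1]$, $i[T_1,T_2]$, and they vanish. So the $T_j$ commute with each other. Consequently, there is a traceless $y\in M_2$, $y\neq0$, that commutes with all of them: take the traceless part of a non-scalar $T_j$ if there is one, and any such $y$ otherwise. Then $x:=1\ot y\ot1$ satisfies $TxT=x$ and $E_0(x)=0$. Now \eqref{eq:T} reads $3x=-x$, a contradiction.

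\emph{The case $k\geq3$.} All edges are simple. For a vertex $\alpha$ on one of the three levels, let $z_\alpha$ be the corresponding minimal central idempotent of $\CM_0$, $\CM_1$ or $\CM_2$. For $\alpha\in S_n$ and $\gamma\in S_{n+2}$, the summand $z_\alpha z_\gamma(\CM_0'\cap\CM_2)$ is a full matrix algebra whose size is the number of paths $\alpha\to\beta\to\gamma$. The products $z_\alpha z_\beta z_\gamma$ along these paths are minimal idempotents in it.

Fix $\alpha\in S_n$, and let $\beta,\beta'\in S_{n+1}$ be its neighbours. Let $\gamma,\gamma'\in S_{n+2}$ be the neighbours of $\beta$. The upper cycle has length at least six, so one of them, say $\gamma$, is not adjacent to $\beta'$. Put $g:=z_\alpha z_\beta\in\CM_0'\cap\CM_1$. It is the sum of the two minimal idempotents $gz_\gamma$ and $gz_{\gamma'}$ of $\CM_0'\cap\CM_2$, and $z_\gamma,z_{\gamma'}$ are central. Therefore
\[
gTg=\varepsilon\,gz_\gamma+\varepsilon'\,gz_{\gamma'},\qquad\varepsilon,\varepsilon'\in\Cl.
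\]
There is only one path from $\alpha$ to $\gamma$. So $gz_\gamma=z_\alpha z_\gamma$ commutes with $T$, which gives $\varepsilon^2=1$. Since $m_\gamma=m_{\gamma'}$, the idempotents $gz_\gamma$ and $gz_{\gamma'}$ have the same trace $w_\alpha m_\gamma d^{-n-2}$. Together with $\tau(gT)=\tau(gE_1(T))=0$, this gives $\varepsilon'=-\varepsilon$. Hence $(gTg)^2=g$, and
\[
\tau(gTgT)=\tau(g)>0.
\]
On the other hand, $E_0(g)$ is a multiple of $z_\alpha=z_\alpha z_\beta+z_\alpha z_{\beta'}$, and $m_\beta=m_{\beta'}$ shows that $E_0(g)=\frac12z_\alpha$. Taking $x=g$ in \eqref{eq:T}, multiplying by $g$ and applying $\tau$, we get $3\tau(gTgT)=\tau(g)$. This is again a contradiction.
\end{proof}

It remains to combine this lemma with the integrality condition \eqref{eq:integrality}.

\begin{proposition}\label{prop:four}
The dimension of an R-matrix satisfying \textup{(E1)} and \textup{(E2)} is divisible by four.
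\end{proposition}
\begin{proof}
Fix a branch $S$. By Lemma~\ref{lemma:PF}~a), the positive rational number
\[
t_S:=d^{-n}\big\langle w_S^{(n)},m_S^{(n)}\big\rangle=d^{-n}\,\|w_S^{(n)}\|\,\|m_S^{(n)}\|
\]
does not depend on $n\geq n_0$. The two expressions agree because the vectors are proportional. The same lemma gives
\[
\|m_S^{(n+1)}\|^2=\tfrac d4\big\langle\Lambda_nm_S^{(n)},m_S^{(n+1)}\big\rangle=\tfrac{d^2}4\,\|m_S^{(n)}\|^2.
\]
By Lemma~\ref{lemma:even}, we may choose $n\geq n_0$ such that $N_n(S)$ is even. Write $w_S^{(n)}=xf_S^{(n)}$ and $m_S^{(n+7)}=yf_S^{(n+7)}$ with $x,y\in\Nl$. The products of an entry of $f_S^{(n)}$ with an entry of $f_S^{(n+7)}$ have greatest common divisor $1$. So \eqref{eq:integrality} implies that $\theta:=d^{-n}xy$ is an integer. We find
\[
\theta^2\,N_n(S)\,N_{n+7}(S)=d^{-2n}\,\|w_S^{(n)}\|^2\,\|m_S^{(n+7)}\|^2=\big((d/2)^7\,t_S\big)^2.
\]
Thus $(d/2)^7t_S$ is a rational number whose square is an even integer, and so it is an even integer itself.

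This holds for every branch. Counting the dimension of $V\tp{n}$ gives $\sum_St_S=1$. Hence $(d/2)^7$ is an even integer, which means that $4\mid d$.
\end{proof}

\section{Unitary and unitarizable Hecke R-matrices}\label{section:classification}

From now on, $q$ is again a general parameter. For an R-matrix $R$ on $V\ot V$, let $R\boxtimes1_k$ be the R-matrix of dimension $kd$ that acts on $(V\ot\Cl^k)\tp{2}$ by $R$ on the two copies of $V$ and trivially on the two copies of $\Cl^k$. It has the same character as $R$.

\begin{theorem}\label{thm:main}
Let $|q|=1$, $q\neq\pm1$, and $0<\eta<1$. The class $[q,\eta,d]$ is non-empty if and only if it is one of
\[
[\pm i,\tfrac12,2k],\quad [e^{\pm i\pi/3},\tfrac13,3k],\quad [e^{\pm i\pi/3},\tfrac23,3k],\quad [e^{\pm i\pi/3},\tfrac12,4k],\qquad k\in\Nl.
\]
Every unitary R-matrix with exactly two eigenvalues, which are not opposite, is equivalent to
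\[
c\,G^{\pm1}\boxtimes1_k\qquad\text{for some }G\in\{G_2,G_3,Q\},\ |c|=1,\ k\in\Nl.
\]
\end{theorem}
\begin{proof}
If $R\in[q,\eta,d]$, then $R^{-1}\in[\bar q,\eta,d]$ and $-qR^{-1}\in[q,1-\eta,d]$. By \cite[Thm.~3.4]{Lec26}, a non-empty class appears in \eqref{eq:Lechner}. The elements of $[e^{i\pi/3},\frac12,d]$ satisfy (E1) and (E2), so Proposition~\ref{prop:four} gives $4\mid d$ for them. The case $q=e^{-i\pi/3}$ follows by taking inverses.

Conversely, \cite[Prop.~3.6]{Lec26} and Proposition~\ref{prop:Q} show that
\[
-e^{-i\pi/4}G_2\in[i,\tfrac12,2],\qquad iG_3\in[e^{i\pi/3},\tfrac13,3],\qquad Q\in[e^{i\pi/3},\tfrac12,4].
\]
The two operations above and tensor products with $1_k$ produce an element of each listed class. The last claim follows because $(q,\eta,d)$ determines the equivalence class \cite[Cor.~3.2]{Lec26}.
\end{proof}

Together with \cite{LPW19}, this classifies all unitary R-matrices with two eigenvalues. We now weaken the unitarity assumption.

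\begin{definition}
An R-matrix $R$ is \emph{unitarizable} if, for each $n$, the representation $\rho_R^{(n)}$ preserves some scalar product on $V\tp{n}$.
\end{definition}

No relation between the scalar products for different $n$ is required. Let $R$ be unitarizable with spectrum $\{-1,q\}$, $q\neq\pm1$. Then $|q|=1$ and $R$ is diagonalizable, so $\rho_R$ factors through $H_\infty(q)$. The character $\tau_R$ is positive, and $\tau_R(x^*x)=0$ holds if and only if $\rho_R(x)=0$. Let $\CL$ be the von Neumann algebra generated by the GNS representation of $\tau_R$. We use the same symbols $\tau_R$ and $s$ for the normal extensions of the trace and the shift to $\CL$. The following lemma adapts an argument from \cite{CL21} and \cite[Prop.~2.4]{Lec26}.

\begin{lemma}\label{lemma:Markov}
We have $s(\CL)'\cap\CL=\Cl1$, and $\tau_R$ is a Markov trace.
\end{lemma}
\begin{proof}
For either sign, conjugation by $b_1^{\pm1}\cdots b_n^{\pm1}$ agrees with $s$ on $B_n$. These conjugations therefore converge to $s$ on $\CL$, pointwise in the $2$-norm. For $x\in s(\CL)'\cap\CL$ we obtain
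\[
s(x)=b_1xb_1^{-1}=b_1^{-1}xb_1.
\]
So $x$ commutes with $b_1^2=(q-1)b_1+q$, and hence with $b_1$. This gives $s(x)=x$. By \eqref{eq:factorize}, $\tau_R(yx)=\tau_R(y\,s^n(x))=\tau_R(y)\tau_R(x)$ for all $n$ and $y\in\Cl B_n$. Thus $x$ is a scalar.

Next consider the weakly closed convex hull of the elements $ub_nu^*$, where $u$ runs through the unitaries of $s^n(\CL)$. Its unique element of minimal $2$-norm lies in $s^n(\CL)'\cap s^{n-1}(\CL)=\Cl1$, so it equals $\tau_R(b_1)1$. Any $x\in\Cl B_n$ commutes with $s^n(\CL)$, which makes $\tau_R(x\,\cdot\,)$ constant on this convex set. Hence $\tau_R(xb_n)=\tau_R(x)\tau_R(b_1)$.
\end{proof}

For unitary $R$, property (E2) was a consequence of the Markov property. That proof uses the adjoint of $\phi(R)$, so we need a different argument here.

\begin{lemma}\label{lemma:partialtrace}
If $q=e^{i\pi/3}$ and $\tau_R(e_1)=\frac12$, then $R$ satisfies \textup{(E1)} and \textup{(E2)}.
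\end{lemma}
\begin{proof}
Lemma~\ref{lemma:Markov} gives $\tau_R=\mu$, and (E1) follows. As before, we identify $A$ with its image in $\CF$. Fix $c\in M_d$, and define $h_n\in A_{n+1}$ by
\[
\mu(xh_n)=\tau\big(x\,\varphi^n(c)\big)\qquad\text{for all }x\in A_{n+1}.
\]
Since $\varphi^n(c)$ commutes with $A_n$, so does $h_n$. We claim that the $h_n$ are bounded in the $C^*$-norm of $A$.

Let $n\geq4$, and let $p\in A_3$ be as in Lemma~\ref{lemma:p}. Then $ph_{n+3}\in pA_{n+4}p$, so $ph_{n+3}=p\,s^3(h')$ for some $h'\in A_{n+1}$. For $x\in A_{n+1}$,
\[
\mu(p)\mu(xh')=\mu\big(s^3(x)\,p\,h_{n+3}\big)=\tau\big(p\,\varphi^3(x\varphi^n(c))\big)=\mu(p)\mu(xh_n),
\]
which shows $h'=h_n$. The ${}^*$-homomorphism $y\mapsto py$ is injective on $A_{n+3}'\cap A_{n+4}$, because $p$ is full in $A_{n+3}$. The ${}^*$-homomorphism $y\mapsto p\,s^3(y)$ is injective on $A_{n+1}$. Both are therefore isometric, and $\|h_{n+3}\|=\|h_n\|$. This proves the claim.

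Let $\tilde h_n$ be the conjugate of $h_n$ by the half twist of $B_{n+1}$. It commutes with $b_2,\dots,b_n$, and
\[
\mu(\tilde h_n)=\tau(c),\qquad\mu(b_1\tilde h_n)=\mu(b_nh_n)=\tau\big(R_n\varphi^n(c)\big)=\tau\big(\phi(R)c\big).
\]
The bounded sequence $(\tilde h_n)$ has a weak cluster point in $\CL$, which lies in $s(\CL)'\cap\CL=\Cl1$. Hence $\tau(\phi(R)c)=\kappa\,\tau(c)$. As $c$ was arbitrary, $\phi(R)=\kappa1$.
\end{proof}

\begin{theorem}\label{thm:unitarizable}
Every unitarizable R-matrix with exactly two eigenvalues, which are not opposite, is equivalent to one of the unitary R-matrices in Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
We may assume that the spectrum is $\{-1,q\}$. By Lemma~\ref{lemma:Markov}, $\tau_R$ is a positive Markov trace with $\eta:=\tau_R(e_1)\in(0,1)$. Theorem~\ref{thm:Wenzl}~a) gives $q=e^{\pm2\pi i/\ell}$ with $\ell\geq4$.

We first repeat the rationality argument of \cite[Thm.~3.4]{Lec26}. Put $\xi:=q/(1+q)^2=(4\cos^2\frac\pi\ell)^{-1}$. The braid relation is equivalent to $e_1e_2e_1-\xi e_1=e_2e_1e_2-\xi e_2$. So this element is fixed under left multiplication by $e_1$ and $e_2$, and
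\begin{equation}\label{eq:idempotent}
e:=\frac{e_1e_2e_1-\xi e_1}{1-\xi}\quad\text{is an idempotent with}\quad\tau_R(e)=\frac{\eta(\eta-\xi)}{1-\xi}.
\end{equation}
Normalized traces of idempotent matrices are rational. Thus $\eta$ and $\tau_R(e)$ are rational, and since $\eta\neq0,1$, so is $\xi$. This forces $\ell\in\{4,6\}$. Theorem~\ref{thm:Wenzl}~a) and $d^2\eta\in\Nl$ now show that $(q,\eta,d)$ appears in \eqref{eq:Lechner}.

If $\ell=6$ and $\eta=\frac12$, we apply Lemma~\ref{lemma:partialtrace} and Proposition~\ref{prop:four} to $R$ or $R^{-1}$ and obtain $4\mid d$. In every case, Theorem~\ref{thm:main} provides a unitary R-matrix with the same triple $(q,\eta,d)$. By uniqueness of Markov traces, it has the same character as $R$. For each $n$, the two representations of $B_n$ are then completely reducible with equal traces, and hence isomorphic.
\end{proof}

Finally, we translate the result into the language of \cite{RW12,GHR13}. A \emph{localization} of the $(3,6)$ Jones-Wenzl representations $\Cl B_n\to A_n$ is an R-matrix $R$, not necessarily unitary, such that $\rho_R^{(n)}$ has the same kernel as $\Cl B_n\to A_n$ for all $n$.

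\begin{corollary}
The $(3,6)$ Jones-Wenzl representations have a localization of dimension $d$ if and only if $4\mid d$. All localizations of a given dimension are equivalent.
\end{corollary}
\begin{proof}
The R-matrices $Q\boxtimes1_k$ are localizations by (E1). Conversely, any localization $R$ is unitarizable with spectrum $\{-1,e^{i\pi/3}\}$, because $A_n$ is a $C^*$-algebra in which the $b_k$ are unitary. By Theorem~\ref{thm:unitarizable}, $\eta\in\{\frac13,\frac12,\frac23\}$. Consider the idempotent $e$ from \eqref{eq:idempotent}, with $\xi=\frac13$, and the analogous idempotent built from $1-e_1$ and $1-e_2$. Both have $\mu$-trace $\frac18$, so their images under $\rho_R$ are non-zero and have non-zero trace. By \eqref{eq:idempotent}, this excludes $\eta=\frac13$ and $\eta=\frac23$. Hence $d=4k$ and $R$ is equivalent to $Q\boxtimes1_k$.
\end{proof}

\end{document}
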